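\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Arnold Conjecture for Clifford Pencils: a Short Proof]{A Short
  Proof of the Arnold Conjecture for Clifford Symplectic Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D40, 58E05}

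\begin{abstract}
  We give a short proof of the Arnold conjecture for flat manifolds
  with Clifford symplectic pencils, a theorem of Ginzburg and Hein. The
  degenerate case is deduced from Brouwer's fixed point theorem,
  without cohomology, and with the dimension of the target in place of
  its cup-length. The non-degenerate case follows, over every field,
  from classical Morse theory. Neither case requires a Conley--Zehnder
  reduction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

We give a new proof of the Arnold conjecture with multi-dimensional
time, in the form established by Ginzburg and Hein, \cite{GH2}. Time is
here a closed manifold $M$ with a regular divergence-free frame, and the
target is a closed flat manifold $W$ with a Clifford pencil of
symplectic forms. A Hamiltonian determines an action functional on the
null-homotopic maps $M\to W$. The theorem says that the number of
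critical points of this functional exceeds the cup-length of $W$, and
that it is at least the sum of the Betti numbers of $W$ when all
critical points are non-degenerate.

For $M=S^1$ and a torus $W$, this is the theorem of Conley and Zehnder,
\cite{CZ}; a later proof of its degenerate case uses the
$E$-cohomological Conley index, \cite{SW}. For three-dimensional time,
Floer theory gives the non-degenerate case, \cite{HNS,Sa}, and also the
degenerate case when $M$ is $\T^3$ or $\SU(2)$, \cite{AH}. The only
proof in full generality known to us is that of \cite{GH2}, which builds
on \cite{CZ,GH1}. There one solves for the high modes by the contraction
principle, differentiates and estimates the solution, and obtains an
asymptotically quadratic generating function. The Morse and
Ljusternik--Schnirelman bounds for such functions are then quoted, and
Bieberbach's theorem is used to pass from tori to general $W$.

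Our proof does not solve for the high modes. We set them equal to zero
and let the cut-off go to infinity. In the degenerate case, one
application of Brouwer's fixed point theorem produces a long
anti-gradient trajectory of bounded energy which is far from all
critical points at $\dim W$ prescribed moments. Before, between and
after these moments it must come close to critical points, and this
gives $\dim W+1$ critical values. No cup products, minimax, Conley index
or moduli spaces are involved. In the non-degenerate case, the truncated
functional is a Morse function with no more critical points than the
original one, and the Morse inequalities apply. All flat targets are
treated at once.

Several of the ideas are borrowed. The truncation is the Galerkin
method, used for indefinite action functionals in, e.g.,
\cite{Ra,LL,Li,FLRW}. The homological argument ending Section
\ref{sec:non-deg} is the standard linking argument; cf.\
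\cite{CZ,Ch,Sz}. Cup-length estimates via spaces of bounded trajectories
go back to Floer and Hofer, \cite{Fl,Ho}. The closest predecessors of
Section \ref{sec:deg} are the works of Schwarz and of Albers and Hein,
\cite{Sc,AH}, where a long Floer trajectory is made to meet given cycles
at widely spaced times; see \cite{AF} for a recent application. In those
papers the trajectory comes from a cobordism of moduli spaces. The step
we have not seen elsewhere is Lemma \ref{lemma:shooting}, which obtains
it from Brouwer's theorem.

\section{Arnold Conjecture for Clifford Pencils}
\label{sec:main}

\subsection{Pencils and Frames}
Let $V$ be a Euclidean space of dimension $n>0$ with anti-commuting
orthogonal complex structures $J_1,\ldots,J_r$. The forms
$\omega_l=\langle J_l\,\cdot,\cdot\rangle$ span a \emph{Clifford
symplectic pencil}. The target is a closed manifold $W=V/\Gamma$, where
$\Gamma$ acts freely and properly discontinuously by affine isometries
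whose linear parts commute with every $J_l$.

The time manifold $M$ is a closed $r$-manifold with a volume form $\mu$
and divergence-free vector fields $v_1,\ldots,v_r$ spanning each tangent
space. On maps $f\colon M\to V$, consider the Dirac type operator
$$
Df=\sum_l J_l L_{v_l}f .
$$
It is called \emph{regular} if its kernel consists of the constant maps.
We assume this throughout; in particular, $M$ is connected.

\subsection{Action Functional}
A Hamiltonian is a smooth function $H\colon M\times W\to\R$. We regard
it as a $\Gamma$-invariant function on $M\times V$, so that $H$ and all
of its derivatives along $V$ are bounded. A null-homotopic map $M\to W$
lifts to a map $f\colon M\to V$, unique up to the action of $\Gamma$.
The action functional of \cite{GH2}, evaluated on the capping
$F(s,\cdot)=sf$, is
\begin{equation}
\label{eq:action}
\begin{split}
\A_H(f)&=-\sum_l\int_{[0,1]\times M}F^*\omega_l\wedge i_{v_l}\mu
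-\int_M H(f)\,\mu\\
&=\frac12\langle Df,f\rangle_{L^2}-\int_M H(f)\,\mu .
\end{split}
\end{equation}
Rescaling $\mu$ only multiplies $\A_H$ by a constant, so we may take
$\int_M\mu=1$.

By a \emph{solution} we mean a smooth map $f\colon M\to V$ with
\begin{equation}
\label{eq:crit}
Df=\nabla H(f).
\end{equation}
The critical points of $\A_H$ on the space of null-homotopic maps
$M\to W$ are the $\Gamma$-orbits of solutions. The Hamiltonian is
\emph{non-degenerate} if, for every solution $f$, the only smooth map
$w\colon M\to V$ satisfying
\begin{equation}
\label{eq:lin}
Dw=\nabla^2H(f)\,w
\end{equation}
is $w=0$.

\subsection{Arnold Conjecture}
Write $\CL(W)$ for the largest number of cohomology classes of positive
degree with non-zero product, and $\SB(W)$ for the largest value of
$\dim\HH_*(W;\F)$. In both cases the coefficients range over all fields
$\F$. For degree reasons, $\CL(W)\leq n=\dim W$.

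\begin{Theorem}
\label{thm:main}
Let $D$ be regular and let $H$ be any Hamiltonian.
\begin{itemize}
\item[(i)] The functional $\A_H$ has either infinitely many critical
  points or at least $n+1$ distinct critical values. In particular, it
  has at least $n+1\geq\CL(W)+1$ critical points.
\item[(ii)] If $H$ is non-degenerate, $\A_H$ has at least $\SB(W)$
  critical points.
\end{itemize}
\end{Theorem}

The bounds $\CL(W)+1$ and $\SB(W)$ constitute the main theorem of
\cite{GH2}. The bound $n+1$ is what our argument gives directly. For
$M=S^1$ it is known, \cite{RO}, and in general it could also be
extracted from the method of \cite{GH2} by counting critical values on a
torus covering $W$. It can be strictly stronger, for every $r$.

\begin{Example}
Take a space $V_0$ with a Clifford pencil, a lattice
$\Lambda\subset V_0$, an epimorphism $\chi\colon\Lambda\to\Z$, and
$\zeta=e^{\pi i/3}$. Let $\Gamma$ act on
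$V=V_0\oplus(V_0\otimes_\R\CC)$ by
$$
(x,y)\mapsto\big(x+a,\ \zeta^{\chi(a)}y+b\big),\qquad
a\in\Lambda,\quad b\in\Lambda\otimes\Z[\zeta].
$$
Since $\zeta-1$ is a unit in $\Z[\zeta]$, the abelianization of $\Gamma$
is $\Lambda$. Thus every degree one class on $W$ is pulled back from the
torus $V_0/\Lambda$ of dimension $n/3$, and $\CL(W)<n$.
\end{Example}

\begin{Remark}
The Clifford relations serve only to make $D$ elliptic. Hence, like the
proof in \cite{GH2}, ours applies to any symplectic pencil with regular
$D$.
\end{Remark}

\section{Ellipticity and Regularity}
\label{sec:elliptic}

\subsection{Two Facts from Elliptic Theory}
\label{sec:facts}
The operators $J_l$ and $L_{v_l}$ commute and are skew-symmetric in
$L^2$, the latter because $v_l$ preserves $\mu$. So $D$ is formally
self-adjoint. Its symbol $\sum_l\xi(v_l)J_l$ at a covector $\xi$ has
square $-\sum_l\xi(v_l)^2I$, so $D$ is elliptic. We use two standard
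properties of such first order operators on closed manifolds.
\begin{itemize}
\item[(E1)] The space $L^2(M,V)$ has an orthonormal basis of smooth
  eigenvectors of $D$, only finitely many of which have eigenvalues in
  any bounded interval; see \cite[Chap.\ III, \S5]{LM}.
\item[(E2)] Let $m\geq0$ and $1<p<\infty$. If $f\in L^2$ and the
  distribution $Df$ is of Sobolev class $W^{m,p}$, then
  $f\in W^{m+1,p}$; see \cite[Chap.\ 13]{Ta}.
\end{itemize}

It follows that any $f\in L^2$ satisfying \eqref{eq:crit} as a
distribution is smooth. Indeed, fix $p>r$. Since $\nabla H(f)$ is
bounded, $f\in W^{1,p}$. For $m\geq1$ the class $W^{m,p}$ is preserved
by composition with smooth maps, so (E2) can be iterated. Likewise,
iterating (E2) with $p=2$ shows that any $w\in L^2$ satisfying
\eqref{eq:lin} is smooth.

\subsection{The Role of Regularity}
Let $E_N$ be the span of the eigenvectors with eigenvalues in $[-N,N]$,
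and let $P_N$ be the orthogonal projection onto $E_N$. We write
$\|\cdot\|$ for the $L^2$-norm, and convergence of maps is in $L^2$
unless stated otherwise. By (E1), $\dim E_N<\infty$, and $P_Ng_N\to g$
whenever $g_N\to g$ as $N\to\infty$.

By regularity, splitting $E_N$ according to the sign of the eigenvalues
gives
$$
E_N=V\oplus E_N^+\oplus E_N^-,\qquad f=\bar f+f^++f^-,
$$
where $\bar f=\int_Mf\,\mu$ is the mean value.

\begin{Lemma}
\label{lemma:rellich}
A sequence of smooth maps $f_i\colon M\to V$ with $|\bar f_i|$ and
$\|Df_i\|$ bounded has a convergent subsequence.
\end{Lemma}

\begin{proof}
Expanding in eigenvectors, we get $\|f_i-P_Rf_i\|\leq\|Df_i\|/R$ for all
$R>0$. For small $R$ we have $P_Rf_i=\bar f_i$, so the sequence is
bounded. For large $R$, the inequality puts the sequence in an
arbitrarily small neighborhood of a finite-dimensional space. Hence it
is totally bounded.
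\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We may assume that $\A_H$ has a finite number $k$ of critical points,
for otherwise there is nothing to prove. Fix $C>0$ with $|H|\leq C$ and
$|\nabla H|\leq C$.

\subsection{Truncation}
Let $\Phi_N$ be the restriction of \eqref{eq:action} to $E_N$. This is a
smooth function on a Euclidean space, with
\begin{equation}
\label{eq:grad}
\nabla\Phi_N(f)=Df-P_N\nabla H(f),
\end{equation}
and
\begin{equation}
\label{eq:signs}
\Phi_N(f)\leq C\ \text{ if } f^+=0,\qquad
\Phi_N(f)\geq-C\ \text{ if } f^-=0.
\end{equation}
The linear part $A$ of an element $\gamma\in\Gamma$ commutes with $D$.
Hence $\gamma$ acts on $E_N$ by the isometry
$(\bar f,f^+,f^-)\mapsto(\gamma\bar f,Af^+,Af^-)$, which preserves
$\Phi_N$.

\begin{Lemma}
\label{lemma:limit}
Suppose that $f_N\in E_N$ and $\nabla\Phi_N(f_N)\to0$ along a sequence
$N\to\infty$. After passing to a subsequence and moving each $f_N$ by an
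element of $\Gamma$, we have $f_N\to f$ and $\Phi_N(f_N)\to\A_H(f)$ for
some solution $f$.
\end{Lemma}

\begin{proof}
Since $W$ is compact, we can move the $f_N$ so that their means are
bounded. By \eqref{eq:grad}, $\|Df_N\|$ is bounded too, so a subsequence
converges to some $f\in L^2$ by Lemma \ref{lemma:rellich}. As $\nabla H$
is Lipschitz, \eqref{eq:grad} now gives $Df_N\to\nabla H(f)$. Thus $f$
satisfies \eqref{eq:crit} as a distribution and is smooth by Section
\ref{sec:facts}. The actions converge because $f_N\to f$ and
$Df_N\to Df$.
\end{proof}

\subsection{The Degenerate Case}
\label{sec:deg}
Let $x_1,\ldots,x_n$ be orthonormal linear coordinates on $V$. Given
bounded continuous functions $\beta_1,\ldots,\beta_n$ on $V$, set
$y_j=x_j+\beta_j$. One can think of $\{y_j=0\}$ as a bent coordinate
hyperplane.

\begin{Lemma}
\label{lemma:shooting}
For any $N$, $T>0$ and $t_1,\ldots,t_n\in[0,T]$, there is an
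anti-gradient trajectory $u\colon\R\to E_N$ of $\Phi_N$ such that
$$
y_j\big(\bar u(t_j)\big)=0\ \text{ for } j=1,\ldots,n
\qquad\text{and}\qquad
\int_0^T\|\nabla\Phi_N(u(t))\|^2\,dt\leq2C .
$$
\end{Lemma}

\begin{proof}
The vector field \eqref{eq:grad} is globally Lipschitz. So the
anti-gradient trajectory with $u(0)=f$ exists for all times, depends
continuously on $f\in E_N$, and satisfies
$$
u(t)=e^{-tD}f+\int_0^te^{-(t-s)D}P_N\nabla H(u(s))\,ds .
$$
For $t\in[0,T]$ the integral has norm at most $CTe^{NT}$, whatever $f$
is. Therefore the continuous map
$\Psi\colon E_N\to E_N^+\oplus E_N^-\oplus\R^n$ given by
$$
\Psi(f)=\big(u^+(0),\ u^-(T),\
y_1(\bar u(t_1)),\ldots,y_n(\bar u(t_n))\big)
$$
differs by a bounded map from the linear isomorphism
$$
\Psi_0(f)=\big(f^+,\ e^{-TD}f^-,\ x_1(\bar f),\ldots,x_n(\bar f)\big).
$$
In other words, $f\mapsto f-\Psi_0^{-1}\Psi(f)$ sends all of $E_N$ into
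a closed ball. By Brouwer's theorem it has a fixed point, which is a
zero of $\Psi$. For the corresponding trajectory $u^+(0)=0$ and
$u^-(T)=0$. Hence, by \eqref{eq:signs},
\[
\int_0^T\|\nabla\Phi_N(u(t))\|^2\,dt=\Phi_N(u(0))-\Phi_N(u(T))\leq2C .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $S\subset V$ be the set of mean values of all solutions. (Should $S$
be empty, distances to $S$ are read as $+\infty$.) Since $S$ is a finite
union of $\Gamma$-orbits, its points are at least $5\delta$ apart for
some $\delta>0$. Choose a bounded continuous function $\beta_j$ which,
on the closed $2\delta$-ball about each $z\in S$, equals $3\delta$ if
$x_j(z)\geq0$ and $-3\delta$ if $x_j(z)<0$. Then $y_j$ has no zeros in
these balls, i.e.,
\begin{equation}
\label{eq:far}
y_j(x)=0\quad\Longrightarrow\quad\dist(x,S)\geq2\delta .
\end{equation}
Next, there is $\eps>0$ such that, for all large $N$ and all $f\in E_N$,
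\begin{equation}
\label{eq:steep}
\dist(\bar f,S)\geq\delta\quad\Longrightarrow\quad
\|\nabla\Phi_N(f)\|\geq\eps .
\end{equation}
Otherwise, as $S$ is $\Gamma$-invariant, Lemma \ref{lemma:limit} would
produce a solution whose mean is at distance at least $\delta$ from $S$.

Let $N>2C/\eps^2$ be so large that \eqref{eq:steep} holds, and let $u$
be the trajectory from Lemma \ref{lemma:shooting} with $t_j=jN$ and
$T=(n+1)N$. By the energy bound, for each $j=0,\ldots,n$ there is a time
$s_j\in[jN,(j+1)N]$ with
\begin{equation}
\label{eq:slow}
\|\nabla\Phi_N(u(s_j))\|^2\leq2C/N<\eps^2 .
\end{equation}
The mean $\bar u$ has velocity $\int_M\nabla H(u)\,\mu$, of norm at most
$C$. Hence, by \eqref{eq:far} and \eqref{eq:steep}, we have
$\|\nabla\Phi_N(u)\|\geq\eps$ on the interval $[t_j,t_j+\delta/C]$ for
$j=1,\ldots,n$. This interval does not contain $s_j$, by
\eqref{eq:slow}. Since $s_{j-1}\leq t_j\leq s_j$, it lies in
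$[s_{j-1},s_j]$, and therefore
$$
\Phi_N(u(s_{j-1}))-\Phi_N(u(s_j))
=\int_{s_{j-1}}^{s_j}\|\nabla\Phi_N(u(t))\|^2\,dt
\geq\eps^2\delta/C .
$$

Now let $N\to\infty$. By \eqref{eq:slow}, Lemma \ref{lemma:limit}
applies to each of the $n+1$ sequences $u(s_j)\in E_N$. Along a common
subsequence we obtain solutions $f_0,\ldots,f_n$ with
$\A_H(f_{j-1})-\A_H(f_j)\geq\eps^2\delta/C>0$.
\end{proof}

\subsection{The Non-degenerate Case}
\label{sec:non-deg}
Let $H$ be non-degenerate. The quotient $X_N=E_N/\Gamma$ is a complete
Riemannian manifold and, via $f\mapsto\bar f$, a vector bundle over $W$.
The function $\Phi_N$ descends to $X_N$.

\begin{Lemma}
\label{lemma:morse}
For large $N$, the function $\Phi_N$ on $X_N$ is Morse and has at most
$k$ critical points.
\end{Lemma}

\begin{proof}
Suppose not. We claim that, along some sequence $N\to\infty$, there are
critical points $f_N,g_N\in E_N$ of $\Phi_N$ converging to one and the
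same solution $f$, and unit vectors $w_N\in E_N$, such that
\begin{equation}
\label{eq:secant}
Dw_N=P_N(K_Nw_N),\quad\text{where }
K_N=\int_0^1\nabla^2H\big(f_N+s(g_N-f_N)\big)\,ds .
\end{equation}
If infinitely many $\Phi_N$ have a degenerate critical point, apply
Lemma \ref{lemma:limit} to these points to get $f_N=g_N$, and take $w_N$
in the kernel of the Hessian. Otherwise, infinitely many $\Phi_N$ have
$k+1$ critical points in distinct $\Gamma$-orbits. By Lemma
\ref{lemma:limit}, we can arrange that each of these $k+1$ sequences
converges to one of $k$ fixed representatives of the orbits of
solutions. Two of them, $f_N\neq g_N$, then have the same limit.
Subtracting their critical point equations gives \eqref{eq:secant} with
$w_N=(g_N-f_N)/\|g_N-f_N\|$. This proves the claim.

The matrix-valued functions $K_N$ on $M$ are uniformly bounded, so
$\|Dw_N\|$ is bounded. By Lemma \ref{lemma:rellich}, we may assume that
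$w_N\to w$ with $\|w\|=1$. We may also assume that $f_N$ and $g_N$
converge almost everywhere, and then $K_N\to K:=\nabla^2H(f)$ almost
everywhere. By dominated convergence,
$$
K_Nw_N-Kw=K_N(w_N-w)+(K_N-K)w\to0 .
$$
Passing to the limit in \eqref{eq:secant}, we see that $w$ satisfies
\eqref{eq:lin} as a distribution. It is thus smooth and non-zero, which
contradicts non-degeneracy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix $N$ as in Lemma \ref{lemma:morse} and drop it from the notation.
Choose $c>C$ so that $\pm c$ are regular values of $\Phi$. The bundle
$X\to W$ is the sum of the subbundles $X^\pm=(V\oplus E^\pm)/\Gamma$,
and $\Phi\to-\infty$ uniformly along the fibers of $X^-$. Thus, by
\eqref{eq:signs}, a disk bundle $B\subset X^-$ of large radius satisfies
\begin{equation}
\label{eq:link}
(B,\partial B)\subset\big(\{\Phi\leq c\},\{\Phi\leq-c\}\big)
\subset(X,X\smallsetminus X^+).
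\end{equation}

Given a field $\F$, let $\OO$ be the orientation local system of the
bundle $X^-\to W$, with stalk $\F$, pulled back to $X$. (It is constant
when $W$ is a torus or $\F=\Z_2$.) The inclusions $B\subset X$ and
$\partial B\subset X\smallsetminus X^+$ are homotopy equivalences. So
the composite inclusion in \eqref{eq:link} induces an isomorphism in
homology with coefficients in $\OO$, and the first inclusion induces a
monomorphism. The Thom isomorphism
$\HH_{*+d}(B,\partial B;\OO)\cong\HH_*(W;\F)$, where $d=\dim E^-$, now
gives
\begin{equation}
\label{eq:betti}
\dim\HH_*\big(\{\Phi\leq c\},\{\Phi\leq-c\};\OO\big)
\geq\dim\HH_*(W;\F).
\end{equation}

Finally, we use the basic theorem of Morse theory, \cite{Pa}: if a Morse
function on a complete Riemannian manifold satisfies the Palais--Smale
condition and $a<b$ are regular values, then the sublevel set at $b$ is
obtained from the one at $a$, up to homotopy, by attaching one cell for
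each critical point with value in $(a,b)$. The Palais--Smale condition
holds for $\Phi$ because $\|\nabla\Phi(f)\|\geq\|Df\|-C$ and $\|Df\|$ is
a proper function on $X$. By Lemma \ref{lemma:morse}, at most $k$ cells
are attached between the levels $-c$ and $c$. Since $\OO$ has rank one,
each of them contributes at most one to the left hand side of
\eqref{eq:betti}. Hence $k\geq\dim\HH_*(W;\F)$ for every field $\F$.
\end{proof}

\end{document}
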